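# Acyclic heaps of pieces beyond the regular classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green related the injectivity of a linear map attached to a heap of pieces to two combinatorial properties, P1 and P2, assuming that the class of heaps is regular. We replace this assumption by necessary and sufficient conditions on the concurrency graph. The theorem on strongly acyclic heaps extends to acyclic heaps over the simply laced affine Dynkin diagrams, apart from one family that depends on the field, and extends no further. The theorem that acyclic heaps are dismantlable is false as stated, already in types $A_4$ and $D_4$. We find exactly where it holds, and prove a corrected version in its exact range, which strictly contains the regular classes.

*Mathematics Subject Classification.* 06A11, 20F55.

## Introduction

Viennot's heaps of pieces [13] are labelled posets that record words up to commutation of letters. The pairs of letters that do not commute are specified by a concurrency graph $\Gamma$. In [6], Green attached a linear map $\partial_E$ to each heap $E$. He called $E$ acyclic if $\partial_E$ is injective, and strongly acyclic if injectivity also survives the deletion of any one vertex. He compared these notions with property P1 (dismantlability), which comes from work of Fan [3], and property P2, which is Stembridge's full commutativity [11]. The comparison explains results of Graham [5] on generalized Temperley–Lieb algebras.

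The two equivalences in [6] assume that $\Gamma$ is *regular*, meaning that P2 implies P1 for all heaps over $\Gamma$. They assert that P2 is then equivalent to strong acyclicity [6, Theorem 2.4.2], and P1 to acyclicity [6, Theorem 2.4.4]. The sequel [7] classifies the regular graphs and shows that the first equivalence, read literally, forces regularity. It remarks without proof that the second does not [7, Remark 1.3.4].

In a regular class, a heap with P2 is automatically dismantlable and acyclic. We can therefore strengthen the first theorem by imposing one of these conditions on the individual heap instead of on the whole class. For connected $\Gamma$, our results are as follows.

| Statement about all heaps over $\Gamma$ | Holds exactly when $\Gamma$ is |
|---|---|
| acyclic and P2 $\Leftrightarrow$ strongly acyclic | regular or affine, excluding the $(4j+2)$-gons outside characteristic $2$ |
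| P1 and P2 $\Rightarrow$ strongly acyclic | regular, affine or a star |
| acyclic $\Leftrightarrow$ P1 | complete, or complete with one edge removed |
| acyclic $\Leftrightarrow$ P1 with contractions $sts\to s$ allowed | regular, or complete with one edge removed |

The third line refutes [6, Theorem 2.4.4], and the fourth repairs and extends it. In the first line we prove more: deleting a vertex from a heap with P2 never increases $\dim\ker\partial$, whether or not the heap is acyclic.

Section 1 contains the definitions and precise statements. In §2 we adapt the induction of [6, Theorem 2.4.2] so that it does not need regularity. Section 3 treats the affine trees by a counting argument with the null root. In type $\widetilde D$, the structural result used there (Proposition 3.2.1) is due to Biagioli, Costantini and Sasso [1, Theorem 2.20]; see also [2]. Our argument covers $\widetilde D$ and $\widetilde E_7$ together. In §4 we construct the obstructions and prove the main theorems, and §5 gives applications. Other work on the image of $\partial$, for star reducible Coxeter groups, is in Pohlmann's thesis [10].

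## 1. Heaps

### 1.1 Basic definitions

We fix a field $k$ and a finite simple graph $\Gamma$. The nodes of $\Gamma$ are called *pieces*, and $s\sim t$ means that $s$ and $t$ are adjacent.

A word in the pieces defines a *heap* $E$. Its *vertices* are the positions of the word, and $\varepsilon(x)$ is the letter in position $x$. The order is generated by the relations $x<y$ whenever $x$ is to the left of $y$ and their labels are equal or adjacent. If $x<y$, we say that $x$ *precedes* $y$ and that $y$ *follows* $x$.

A *subheap* is the heap of a subword, and $E(v)$ is the subheap that omits $v$. The convex subheaps of $E$ are the heaps of the factors of words for $E$. A heap is *trivial* if it is an antichain.

**Definition 1.1.1.** An *edge* of $E$ is a pair $e=(x,y)$, with $x<y$, of consecutive vertices having the same label. Its *boundary* consists of the vertices $w$ with $x<w<y$ and $\varepsilon(w)\sim\varepsilon(x)$. The heap has *property P2* if every boundary has at least two vertices.

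An edge with no boundary vertex is a factor $ss$, and an edge with exactly one is a factor $sts$ with $s\sim t$. So this agrees with [6, Definition 2.2.5].

**Definition 1.1.2.** Suppose $\varepsilon(x)\ne\varepsilon(y)$. If $x$ is the only vertex preceding $y$, then deleting $x$ is a *left move*, which *exposes* $y$. *Right moves* are defined dually.

A heap is *dismantlable*, or has *property P1*, if moves reduce it to a trivial heap. It is *weakly dismantlable* if it can be reduced to a trivial heap by moves together with *contractions*, which replace a factor $sts$, where $s\sim t$, by $s$. It is *irreducible* if it is nontrivial and admits no move.

The definition of P1 is that of [6, Definition 2.2.1].

We use the following names for graphs.

- $K_n^-$ ($n\ge3$) is the complete graph $K_n$ with one edge removed, and a *star* is a graph $K_{1,n}$.
- $T_{p,q,r}$ is the tree with one branch point and legs of $p$, $q$ and $r$ pieces. Thus $D_n=T_{1,1,n-3}$ and $E_n=T_{1,2,n-4}$, with $n$ arbitrarily large.
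- $\widetilde D_{r+3}$ ($r\ge1$) is a path $p_1,\dots,p_r$, with leaves $a,a'$ attached to $p_1$ and leaves $b,b'$ attached to $p_r$.
- $\widetilde E_7=T_{1,3,3}$ is the path $1,\dots,7$, with a leaf $0$ attached to $4$.

The *affine* graphs are the polygons, the graphs $\widetilde D_n$, and $\widetilde E_6=T_{2,2,2}$, $\widetilde E_7$ and $\widetilde E_8=E_9$. The word "regular" always has the meaning given in the introduction.

### 1.2 The map $\partial$

The linear map $\partial=\partial_E$ sends each edge to the sum of its boundary vertices. Its domain is the $k$-span $C_1(E)$ of the edges. Put $h(E)=\dim\ker\partial_E$. The heap $E$ is *acyclic* if $h(E)=0$, and *strongly acyclic* if $E$ and all the $E(v)$ are acyclic.

We identify the edge $(x,y)$ with $x-y\in k^E$. Then $C_1(E)$ consists of the vectors $z$ whose coordinates sum to zero on each label, and

$$
(\partial z)_u=\sum_{x<u,\ \varepsilon(x)\sim\varepsilon(u)}z_x. \tag{1}
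$$

If $F$ is a subheap, then $C_1(F)$ consists of those $z\in C_1(E)$ supported on $F$, and $\partial_Fz$ is the restriction of $\partial_Ez$ to $F$. If $F$ is convex, then $\partial_Fz=\partial_Ez$. In particular, convex subheaps inherit acyclicity, as well as P2.

Suppose that a left move deletes $x$ and exposes $y$. By (1), $(\partial z)_y=z_x$, so $\ker\partial_E=\ker\partial_{E(x)}$. Right moves are symmetric. Thus **moves preserve $h$**, and dismantlable heaps are acyclic over every field [6, Proposition 2.2.3].

We shall use the following results. Their proofs do not rely on [6, Theorem 2.4.4].

**Theorem 1.2.1 (Green).**

(i) *A strongly acyclic heap has P2* [6, Proposition 2.2.7].

(ii) *Contractions preserve $h$* [6, Lemma 2.3.5].

(iii) *A graph is regular if and only if each component is complete, of type $A_n$, $D_n$, $E_n$ or $\widetilde E_6$, or an odd polygon* [7, Theorem 1.5.2].

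In (iii), the regularity of types $A$, $D$ and $E$ is due to Fan [3], and that of odd polygons to Fan and Green [4].

### 1.3 The main results

**Theorem 1.3.1.** *The following are equivalent.*

(i) *$h(E(v))\le h(E)$ for every heap $E$ over $\Gamma$ with P2 and every $v\in E$.*

(ii) *A heap over $\Gamma$ is strongly acyclic if and only if it is acyclic and has P2.*

(iii) *Each component of $\Gamma$ is regular or affine and, if $\operatorname{char}k\ne2$, no component is an $n$-gon with $n\equiv2\pmod4$.*

**Theorem 1.3.2.** *Every heap over $\Gamma$ with P1 and P2 is strongly acyclic if and only if each component of $\Gamma$ is regular, affine or a star.*

For regular $\Gamma$, each of these theorems reduces to [6, Theorem 2.4.2 (i)].

**Theorem 1.3.3.** (a) *Every acyclic heap over $\Gamma$ is dismantlable if and only if each component of $\Gamma$ is a graph $K_n$ or $K_n^-$.*

(b) *The following are equivalent.*

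(i) *A heap over $\Gamma$ is acyclic if and only if it is weakly dismantlable.*

(ii) *Every acyclic heap over $\Gamma$ with P2 is dismantlable.*

(iii) *Each component of $\Gamma$ is regular or a graph $K_n^-$.*

A heap is the disjoint union of heaps over the components of $\Gamma$, and $\partial$ splits accordingly. We may therefore assume in the proofs that $\Gamma$ is connected. Each assertion about heaps above passes to induced subgraphs.

**Example 1.3.4.** Over $D_4$, with centre $o$ and leaves $a,b,c$, consider
$$a\,b\,o\,a\,c.$$
Its only edge has boundary $o$, so it is acyclic. Every nonminimal vertex follows at least two vertices, and every nonmaximal vertex precedes at least two. Hence it is irreducible. The same is true if $b$ and $c$ are made adjacent.

Over the path $1,2,3,4$, the heap $1\,3\,2\,3\,2\,4$ is irreducible for the same reason. It is acyclic, because its two boundaries are distinct single vertices.

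Since $D_4$ and $A_4$ are regular, these are counterexamples to [6, Theorem 2.4.4], which is restated as [7, Theorem 1.3.3 (c)(ii)]. The step that fails in its proof is the claim that a heap is dismantlable whenever a contraction of it is.

## 2. Critical vertices

### 2.1 A reduction lemma

**Definition 2.1.1.** A vertex $v$ of $E$ is *critical* if $\partial_Ez=v$ for some $z\in C_1(E(v))$. A heap is *minimally critical* if it has P2 and a critical vertex, but no proper convex subheap has a critical vertex.

The vertex $v$ is not critical if and only if $\ker\partial_{E(v)}\subseteq\ker\partial_E$. In particular, an acyclic heap is strongly acyclic if and only if it has no critical vertex. Both notions in Definition 2.1.1 are preserved by reversing the order.

The next lemma holds over any graph. It is modelled on the proof of [6, Theorem 2.4.2].

**Lemma 2.1.2.** *Let $E$ be minimally critical, and suppose that a left move deletes $x$ and exposes $y$. Then $E(y)$ has P2 and is not acyclic, and the label of $x$ occurs in $E\setminus\{x,y\}$.*

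*Proof.* Let $\partial z=v$, with $z\in C_1(E(v))$. We have $v\ne x$, because $x$ is minimal. If $z_x=0$, then $v$ is critical in the convex subheap $E(x)$, which is excluded. Hence $z_x\ne0$, and there is an edge $e=(x,x')$.

Since $(\partial z)_y=z_x$, we have $v=y$ and $z_x=1$. Thus $E(y)$ is not acyclic, and $z=e+z'$ with $z'\in C_1(F)$, where $F=E\setminus\{x,y\}$ is convex.

The edges of $E(y)$ are $e$ and the edges of $F$, and the latter have the same boundaries as in $E$. If $E(y)$ fails P2, it follows that $\partial_Ee=y+w$ for some $w\in F$. Then $\partial z'=-w$.

Now $w$ is the only vertex of $F$ that precedes $x'$ and has label adjacent to $\varepsilon(x')$. By (1), $z'_w=(\partial z')_{x'}=0$. So $w$ is critical in $F$, a contradiction. ∎

**Corollary 2.1.3** (Green). *Over a regular graph, no heap with P2 has a critical vertex.*

*Proof.* A minimally critical heap would be nontrivial and dismantlable. After reversal if necessary, it would admit a left move. Lemma 2.1.2 would then give a heap with P2 that is not acyclic, and hence not dismantlable. ∎

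### 2.2 Polygons and stars

A *signing* of $E$ is a map $\eta:E\to\{\pm1\}$ whose sum over each boundary is zero in $k$. Its linear extension vanishes on the image of $\partial$ but on no vertex. Hence **a heap with a signing has no critical vertex**.

If every boundary in $E$ has exactly two vertices, we write $B(E)$ for the multigraph on the set $E$ whose arcs are these pairs.

**Lemma 2.2.1.** *Let $E$ be a heap with P2 over an $n$-gon. Then $E$ has a signing if $\operatorname{char}k=2$, if $4\mid n$, or if $E$ is dismantlable.*

*Proof.* Number the pieces by $\mathbb Z/n$. Suppose that an edge labelled $s$ has two boundary vertices with the same label $t$. Then an edge labelled $t$ lies strictly between its endpoints, and the boundary of that edge contains no vertex labelled $s$. By P2, it contains two vertices labelled by the other neighbour of $t$. This can be repeated indefinitely, which is impossible in a finite heap.

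Hence the boundary of an edge labelled $s$ consists of one vertex labelled $s-1$ and one labelled $s+1$. In characteristic $2$, take $\eta=1$. If $4\mid n$, take $\eta=1$ on labels congruent to $0$ or $1$ modulo $4$, and $\eta=-1$ on the others.

If $E$ is dismantlable, it is acyclic over $\mathbb F_2$. So $B(E)$ is a forest, and a proper two-colouring of it is a signing. ∎

**Lemma 2.2.2.** *A heap with P1 and P2 over a star is strongly acyclic.*

*Proof.* Let $o$ be the centre. Suppose that $o_1<o_2<o_3$ are consecutive vertices labelled $o$, and let $S$ and $S'$ be the boundaries of $(o_1,o_2)$ and $(o_2,o_3)$. Each has at least two vertices.

As long as all of $S\cup\{o_2\}\cup S'$ is present, no move deletes one of its vertices. Indeed, a left move could only delete a vertex of $S$. The exposed vertex would be labelled $o$, and so would follow all of $S$. Right moves are symmetric. This contradicts P1.

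Thus $o$ occurs at most twice. All edges labelled by leaves then have the same boundary, so by acyclicity there is at most one such edge. There is also at most one edge labelled $o$. The boundaries are disjoint and have at least two vertices each, so no vertex lies in the image of $\partial$. ∎

## 3. Heaps over affine trees

Throughout §3, $\Gamma$ is $\widetilde D_{r+3}$ or $\widetilde E_7$.

### 3.1 Three infinite heaps

We define heaps $Z_1$, $Z_2$ and $Z_3$ by repeating a word infinitely often in both directions. A barred letter has sign $-1$, and an unbarred letter has sign $+1$.

Over $\widetilde D_{r+3}$, the word for $Z_1$ is
$$a\,\bar a'\;p_1\cdots p_r\;b\,\bar b'\;\bar p_r\cdots\bar p_1.$$

If $r\ge3$ is odd, the word for $Z_2$ is
$$(a\,p_2p_4\cdots p_{r-1}\,b)(p_1p_3\cdots p_r)(a'p_2p_4\cdots p_{r-1}\,b')(p_1p_3\cdots p_r).$$
Here the signs alternate inside each bracket, and the four brackets begin with the signs $+,+,+,-$.

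Over $\widetilde E_7$, the word for $Z_3$ is
$$(1\,\bar3\,0)(\bar2\,4)(3\,\bar5)(\bar4\,6)(0\,\bar5\,7)(4\,\bar6)(\bar3\,5)(2\,\bar4).$$

Apart from the signs, these are examples of Green's full heaps [8], which are related to the minuscule heaps of [12].

**Definition 3.1.1.** A *segment* is a finite heap that, after applying an automorphism of $\Gamma$, is a convex subheap of some $Z_i$. It is *complete* if every piece occurs in it.

**Lemma 3.1.2.** (i) *Every boundary in $Z_i$ consists of two vertices of opposite signs. In particular, every segment has a signing.*

(ii) *If a heap with P2 has a complete segment as a convex subheap, then it is a segment.*

*Proof.* (i) In $Z_1$ the boundaries are of the forms $\{p_i,\bar p_i\}$, $\{a,\bar a'\}$ and $\{b,\bar b'\}$. In $Z_2$, the boundary of an edge labelled $p_i$ consists of two consecutive letters of one bracket. The boundary of an edge labelled by a leaf consists of two consecutive occurrences of $p_1$, or of $p_r$. In $Z_3$ the boundaries in one period are as follows.

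| label | boundaries | label | boundaries |
|---|---|---|---|
| $0$ | $4\bar4,\ 4\bar4$ | $4$ | $3\bar5,\ 0\bar5,\ \bar35,\ \bar30$ |
| $1$ | $\bar22$ | $5$ | $\bar46,\ 4\bar6,\ \bar44$ |
| $2$ | $3\bar3,\ 1\bar3$ | $6$ | $\bar57,\ 5\bar5$ |
| $3$ | $\bar24,\ \bar44,\ 2\bar4$ | $7$ | $\bar66$ |

(ii) We may add one letter at a time, and the argument is the same at both ends. So let $F\subset Z_i$ be a complete segment such that $sF$ has P2. Let $y$ be the first vertex of $F$ labelled $s$, and let $(x,y)$ be the edge of $Z_i$ ending at $y$.

By convexity, no vertex of $F$ precedes $x$. By P2, at least two vertices of $F$ with labels adjacent to $s$ precede $y$. These must be the two boundary vertices of $(x,y)$. Every vertex following $x$ equals or follows one of them. Hence $F\cup\{x\}$ is convex, and it is the heap $sF$. ∎

### 3.2 Irreducible heaps

**Proposition 3.2.1.** *An irreducible heap $E$ over $\Gamma$ with P2 is a complete segment.*

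*Proof.* Every proper induced subgraph of $\Gamma$ is regular, so every piece occurs in $E$.

*Step 1: a counting identity.* Let $n_s$ be the number of vertices labelled $s$. Among the vertices with labels adjacent to $s$, let $\lambda_s$ precede the first vertex labelled $s$, and let $\rho_s$ follow the last. The others are partitioned by the boundaries of the $n_s-1$ edges labelled $s$. Writing $|e|$ for the size of the boundary of $e$, we obtain
$$\sum_{e\text{ labelled }s}(|e|-2)=\sum_{t\sim s}n_t-2n_s+(1-\lambda_s)+(1-\rho_s).$$

The null root gives positive numbers $d_s$ with $2d_s=\sum_{t\sim s}d_t$. For $\widetilde D_{r+3}$ they are $1$ on the leaves and $2$ elsewhere. For $\widetilde E_7$ they are $1,2,3,4,3,2,1$ along the path, and $d_0=2$. Multiplying by $d_s$ and summing over $s$, we find that the terms involving the $n_s$ cancel:

$$
\sum_sd_s\sum_{e\text{ labelled }s}(|e|-2)=\sum_sd_s(1-\lambda_s)+\sum_sd_s(1-\rho_s). \tag{2}
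$$

Let $X$ be the set of labels of the minimal vertices. It is a nonempty independent set, and $\lambda_s=0$ for $s\in X$. For $s\notin X$, let $j_s$ be the number of neighbours of $s$ in $X$. Then $\lambda_s\ge\max(1,j_s)$. The case $\lambda_s=j_s=1$ cannot occur, since it would give a left move. Therefore
$$\lambda_s-1\ge j_s/2,$$
with equality only if $(j_s,\lambda_s)$ is $(0,1)$ or $(2,2)$. It follows that
$$\sum_sd_s(1-\lambda_s)\le\sum_{t\in X}d_t-\frac12\sum_{t\in X}\sum_{s\sim t}d_s=0.$$

The same inequality holds for $\rho$, whereas the left side of (2) is nonnegative by P2. So equality holds throughout. Thus **every boundary has exactly two vertices**, and

$$
(j_s,\lambda_s)\in\{(0,1),(2,2)\}\quad\text{for all }s\notin X. \tag{3}
$$

The analogue of (3) holds for the maximal vertices and $\rho$.

*Step 2: the set $X$.* We show that, up to an automorphism of $\Gamma$, the set $X$ is the set of minimal labels in one of the three words of §3.1. By (3), no neighbour of a leaf lies in $X$.

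Let $\Gamma=\widetilde D_{r+3}$. If $r=1$, then $X$ consists of two leaves, which we may take to be $a,a'$. Suppose $r\ge2$.

If some $p_i$ lies in $X$, applying (3) along the path shows that $r$ is odd and, up to symmetry, that $X=\{a,p_2,p_4,\dots,p_{r-1},b\}$. Otherwise $X$ is $\{a,a'\}$, $\{b,b'\}$ or their union. For the union, (3) gives $\sum_s\lambda_s=r+2$. This is impossible, because each of the $r+3$ adjacent pairs of pieces contributes at least $1$ to the sum.

Let $\Gamma=\widetilde E_7$. Then $2,4,6\notin X$, and (3) leaves the possibilities $\{1,3,0\}$, $\{7,5,0\}$ and $\{1,3,5,7\}$. The same list applies to the maximal labels. In particular, $\rho_4=2$ and no vertex labelled $6$ or $2$ is maximal.

Suppose that $X=\{1,3,5,7\}$. Then $\lambda_2=\lambda_4=\lambda_6=2$ and $\lambda_0=1$. Exactly two vertices with labels in $\{0,3,5\}$ follow the first $4$ and precede the second $4$, the last condition being omitted if there is no second $4$. One of them is the first $0$. By symmetry, we may assume that the other is not labelled $5$. The second $5$, if it exists, therefore follows two vertices labelled $4$.

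Fix a word for $E$, and let $w$ be its first $6$. It is preceded by exactly one $5$ and exactly one $7$. Since $w$ is not maximal, there is a next letter in $\{5,6,7\}$.

- If that letter is $6$ or $7$, it ends an edge with at most one boundary vertex.
- If it is $5$, it ends an edge whose boundary contains $w$ and two vertices labelled $4$.

Both cases contradict Step 1.

*Step 3: comparison with $Z_i$.* Choose $Z_i$ according to $X$, and let $Z^+$ be the part of $Z_i$ that starts with one copy of the defining word. By (3), the numbers $\lambda_s$ are the same for $E$ and $Z^+$. In both heaps, therefore, the $j$th vertex labelled $s$ is preceded by exactly $\lambda_s+2(j-1)$ vertices with labels adjacent to $s$.

We show by induction that each prefix $I$ of a word for $E$ is an order ideal of $Z^+$. Suppose that the next letter is the $j$th occurrence of $s$, and let $u$ be the $j$th vertex labelled $s$ in $Z^+$. Since $u\notin I$, every vertex of $I$ with label adjacent to $s$ precedes $u$. By the count above, these are all the predecessors of $u$ with such labels. The earlier vertices labelled $s$ also lie in $I$. Hence $I\cup\{u\}$ is an order ideal, and it is the heap $Is$. Thus $E$ is a segment. ∎

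### 3.3 The absence of critical vertices

**Theorem 3.3.1.** *Let $E$ be a heap with P2 over $\widetilde D_n$ or $\widetilde E_7$. Then $E$ is dismantlable or a complete segment, and $E$ has no critical vertex.*

*Proof.* If $E$ is not dismantlable, moves reduce it to an irreducible convex subheap. By Proposition 3.2.1 and Lemma 3.1.2 (ii), $E$ is a complete segment.

For the second assertion, suppose that $E$ is minimally critical. By Lemma 3.1.2 (i), it is not a segment, so it is dismantlable. It is also nontrivial. After reversal if necessary, it admits a left move deleting $x$ and exposing $y$.

By Lemma 2.1.2, $E(y)$ has P2 and is not acyclic. It is therefore not dismantlable, and so is a complete segment. Deleting its minimal vertex $x$ leaves a segment $F$, which is still complete because $\varepsilon(x)$ occurs again. But $F$ is convex in $E$, so $E$ is a segment by Lemma 3.1.2 (ii). This is a contradiction. ∎

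## 4. Obstructions

### 4.1 Unavoidable subgraphs

Let $L_n$ be the $n$-gon on $\mathbb Z/n$ with a new leaf $q$ attached to $0$. Let $\widetilde D_n^+$ be $\widetilde D_n$ with a new leaf $q$ attached to $a$. The treatment of triangles below is a special case of Olariu's description of the graphs with no induced $L_3$ [9].

**Lemma 4.1.1.** *Let $\Gamma$ be connected.*

(i) *If $\Gamma$ is not regular, affine or a star, it contains an induced $K_4^-$, $K_{2,3}$, $L_n$, $\widetilde D_n^+$, $T_{1,3,4}$ or $T_{2,2,3}$.*

(ii) *If $\Gamma$ is neither regular nor a $K_n^-$, it contains an induced $K_{1,1,3}$, even polygon, $L_n$ with $n$ odd, $\widetilde D_n$, $\widetilde E_7$ or $T_{2,2,3}$.*

(iii) *If $\Gamma$ is neither a $K_n$ nor a $K_n^-$, it contains an induced $A_4$, $D_4$, $L_3$ or square.*

*Proof.* Suppose first that $\Gamma$ contains a triangle. Let $K$ be a maximal clique with $|K|\ge3$. In all three cases some piece outside $K$ has a neighbour in $K$. Together with a neighbour, a non-neighbour and a third piece of $K$, it induces $L_3$ or $K_4^-$. This proves (i).

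For (ii) and (iii), assume that there is no induced $L_3$. A piece $s\notin K$ with a neighbour in $K$ then has exactly one non-neighbour $s'$ in $K$. It lies in a triangle with two pieces of $K$, so each of its neighbours also has a neighbour in $K$. By connectedness, $s'$ is defined for every $s\notin K$.

Since $\Gamma$ is not a $K_n^-$, there are distinct $s,t\notin K$. There are four cases.

- If $s'=t'$ and $s\not\sim t$, we obtain $K_{1,1,3}$, which contains $D_4$.
- If $s'\ne t'$ and $s\sim t$, then $s,t,s',t'$ induce a square.
- In the other two cases, $s,t,t'$ and any piece of $K\setminus\{s',t'\}$ induce $L_3$.

Now suppose that $\Gamma$ has no triangle. For (iii), if there is no induced $D_4$, then $\Gamma$ is a path or a polygon, and the claim follows.

For (i) and (ii), suppose that $\Gamma$ has a shortest cycle, of length $n$. It is induced. A piece outside it but adjacent to it has only one neighbour on it, unless $n=4$ and we obtain $K_{2,3}$. This proves (i) and (ii) when there is a cycle.

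Finally, let $\Gamma$ be a tree. If some piece has degree at least $4$, then $\Gamma$ contains $\widetilde D_4$, and it contains $\widetilde D_4^+$ unless it is a star. If the maximum degree is $3$ and there are two branch points, a closest pair of them gives a $\widetilde D_n$. Any further piece adjacent to this subgraph is attached to one of its leaves, giving $\widetilde D_n^+$.

There remain the trees $T_{p,q,r}$. A nonregular one contains $T_{2,2,3}$ or $\widetilde E_7$. If it is not $\widetilde E_7$ itself, it contains $T_{2,2,3}$ or $T_{1,3,4}$. ∎

### 4.2 Examples

We call a heap with P2 *fragile* if it is dismantlable but not strongly acyclic, and *rigid* if it is irreducible and acyclic. In the examples, a hat marks a vertex whose deletion destroys acyclicity. Every verification is valid over every field.

We use two observations. A nontrivial heap is irreducible if each nonminimal vertex follows at least two vertices and each nonmaximal vertex precedes at least two. Also, two-term boundaries are linearly independent if they form a forest.

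**Lemma 4.2.1.** *Each of the graphs $L_n$ ($n$ odd) and $T_{2,2,3}$ supports both a fragile heap and a rigid heap.*

*Proof.* Let $n=2r+1$. Give $y_i$ the label $-2i\in\mathbb Z/n$, and put
$$F_j=q\;y_{-r}\,y_{-r+1}\cdots y_j\;q\qquad(j=2n\text{ or }2n+r).$$
The labels of $y_i$ and $y_l$ are adjacent exactly when $l-i\equiv r$ or $r+1\pmod n$. The edge $(y_i,y_{i+n})$ has boundary $y_{i+r}+y_{i+r+1}$, and the edge labelled $q$ has boundary $y_0+y_n+y_{2n}$. So both heaps have P2.

The two-term boundaries form a path. The functional $y_i\mapsto(-1)^i$ vanishes on them and takes the value $1$ on $y_0+y_n+y_{2n}$. Hence both heaps are acyclic.

In $F_{2n+r}$, the vertex $y_0$ follows $q$ and $y_{-r}$, and each $y_i$ with $i>0$ follows $y_{i-r}$ and $y_{i-r-1}$. The other end is symmetric, so $F_{2n+r}$ is rigid.

In $F_{2n}$, right moves delete the last $q$ and then $y_{2n},\dots,y_0$, with the deletion of $y_i$ exposing $y_{i-r}$. What remains is trivial. If instead we delete only $y_{2n}$, the boundary of the edge labelled $q$ becomes
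$$y_0+y_n=\sum_{i=0}^{n-1}(-1)^i(y_i+y_{i+1}),$$
which is a combination of surviving boundaries. So $F_{2n}$ is fragile.

Let $T_{2,2,3}$ have centre $o$ and legs $a_1a_2a_3$, $b_1b_2$ and $c_1c_2$, numbered outwards. Put
$$W=(a_1b_1)(o\,a_2)(a_1c_1)(o\,c_2)(b_1c_1)(o\,b_2),$$
$$F=a_3\,WW\,(a_1b_1)(o\,a_2)(a_1c_1)\,a_3.$$
Denote the brackets containing $o$ by $(o_iu_i)$, for $1\le i\le7$, and the other brackets by $S_0,\dots,S_7$. The boundaries in $F$ are:

- for labels $a_1,b_1,c_1$: the sums $o_i+u_i$ ($1\le i\le7$) and $o_i+o_{i+1}$ ($1\le i\le6$);
- for label $o$: the two vertices of $S_i$ ($1\le i\le6$);
- for labels $a_2,b_2,c_2$: a vertex of $S_i$ and a vertex of $S_{i+2}$ ($1\le i\le4$);
- for label $a_3$: the sum $u_1+u_4+u_7$.

The two-term boundaries form a forest. The functional with $o_i\mapsto(-1)^i$ and $u_i\mapsto-(-1)^i$, zero elsewhere, vanishes on them and takes the value $1$ on $u_1+u_4+u_7$. So $F$ is acyclic. Each of $o_1,u_1$ follows two minimal vertices, and every other nonminimal vertex follows $o_1$ or $u_1$. The other end is similar, so $F$ is rigid.

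Now consider the convex subheap $a_3\,WW\,a_1\,\widehat{a_2}\,a_3$. Right moves delete its last three letters. The labels in any two consecutive brackets of $WW$ induce a path on four pieces, so the last bracket can always be deleted by two right moves. We finish with the trivial heap $a_3a_1b_1$. If instead we delete only the marked vertex, the edge labelled $a_3$ has boundary
$$u_1+u_4=(o_1+u_1)-(o_1+o_2)+(o_2+o_3)-(o_3+o_4)+(o_4+u_4).$$
So this subheap is fragile. ∎

**Lemma 4.2.2.** *Each of $K_4^-$, $K_{2,3}$, $\widetilde D_n^+$, $T_{1,3,4}$ and $L_n$ ($n$ even) supports a fragile heap.*

*Proof.* Each heap below has P2, as one sees by reading off its boundaries.

For $K_4^-$, with $a\not\sim b$ and other pieces $s,t$, take $a\,b\,s\,t\,a\,\widehat s\,b$. For $K_{2,3}$, with parts $\{s,t\}$ and $\{a,b,c\}$, take $a\,b\,s\,c\,t\,a\,\widehat s\,b$. In both cases right moves reduce the heap to $ab$. Deleting the marked vertex makes the boundaries of the edges labelled $a$ and $b$ equal.

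For $\widetilde D_{r+3}^+$, take
$$a\,a'\,\widehat q\;p_1\cdots p_r\;b\,b'\;p_r\cdots p_1\;a\,a'.$$
Moves delete $a,a',p_1,\dots,p_r$, in this order, at each end, leaving $qbb'$. Without $q$, the edges labelled $a$ and $a'$ have the same boundary.

For $T_{1,3,4}$, attach $q$ to the piece $1$ of $\widetilde E_7$ and take
$$(130)\,\widehat q\,(24)(35)(46)(057)(46)(35)(24)(130).$$
Moves delete $1,3,0,4,2,5,3,4,6$, in this order, at each end, leaving $q057$. Without $q$, the three edges labelled $3$ have the same total boundary as the three edges labelled $0$ or $1$. This total is the sum of all vertices labelled $2$ or $4$.

For $L_n$ with $4\mid n$, let $U$ and $V$ be the products of the even and the odd pieces of the polygon, and take $U\,\widehat q\,VU$. Moves delete $0,2,\dots,n-2$, in this order, at each end, leaving $qV$. The boundaries in $UVU$ form a cycle of even length $n/2$, so they are dependent.

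For $L_6$, take
$$q\,1\,3\,0\,2\,5\,4\,1\,3\,0\,5\,2\,1\,\widehat0\,q.$$
Right moves delete the last twelve letters one at a time, leaving $q13$. Without the marked vertex, the edges labelled $q$ and $3$ have the same total boundary as the first edge labelled $1$ and the edge labelled $5$.

Finally, $L_n$ contains an induced $T_{1,3,4}$ when $n\ge9$. ∎

The short irreducible heaps in the next lemma are of the kind used to detect nonregular graphs in [7, §3]. Here we also need them to be acyclic.

**Lemma 4.2.3.** *Each even polygon, and each of $K_{1,1,3}$, $\widetilde D_n$ and $\widetilde E_7$, supports a rigid heap.*

*Proof.* For an even polygon take $UV$, and for $\widetilde D_{r+3}$ take $aa'p_1\cdots p_rbb'$. These heaps have no edges. For $K_{1,1,3}$, with $a,b,c$ independent and other pieces $s,t$, take $a\,b\,s\,t\,b\,c$. Its only boundary is $s+t$. For $\widetilde E_7$, take the segment $(130)(24)(35)(46)(057)$. Its four boundaries form a path with three arcs and one further disjoint arc. All four heaps have P2 and satisfy the criterion for irreducibility above. ∎

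### 4.3 Proofs of the main results

*Proof of Theorem 1.3.2.* A dismantlable heap is acyclic. Sufficiency therefore follows from Corollary 2.1.3, Lemmas 2.2.1 and 2.2.2, and Theorem 3.3.1. Every other connected graph supports a fragile heap, by Lemmas 4.1.1 (i), 4.2.1 and 4.2.2. ∎

*Proof of Theorem 1.3.1.* Assume (iii). By Corollary 2.1.3, Lemma 2.2.1 and Theorem 3.3.1, no heap with P2 has a critical vertex. Thus $\ker\partial_{E(v)}\subseteq\ker\partial_E$, which proves (i). Statement (i) implies (ii), by Theorem 1.2.1 (i).

Assume (ii). By Theorem 1.3.2, $\Gamma$ is regular, affine or a star. Stars with at most four leaves are regular or affine. Over a star with centre $o$ and at least five leaves, consider
$$1\,2\,o\,3\,4\,o\,1\,5\,\widehat o\,2.$$
Its boundaries are $o_1+o_2$, $o_1+o_2+o_3$, $3+4$ and $1+5$, where the $o_i$ are the occurrences of $o$. It has P2 and is acyclic, but deleting $o_3$ makes two boundaries equal. So these stars are excluded.

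Now let $\Gamma$ be an $n$-gon with $n\equiv2\pmod4$, and suppose $\operatorname{char}k\ne2$. The boundaries in $UVU$ form a cycle of odd length $n/2$, so this heap has P2 and is acyclic. Deleting a vertex of $V$ leaves $n/2$ boundaries in a space of dimension $n/2-1$. So the heap is not strongly acyclic, and (iii) follows. ∎

*Proof of Theorem 1.3.3.* (a) Necessity follows from Lemma 4.1.1 (iii), Example 1.3.4, and the rigid heap over the square.

Conversely, let $E$ be a nontrivial acyclic heap over $K_n$ or $K_n^-$. Since moves preserve acyclicity, it is enough to find one move. No edge of $E$ has empty boundary. So if $E$ has a unique minimal vertex, deleting it is a left move. Similarly, a unique maximal vertex gives a right move.

Otherwise $\Gamma=K_n^-$, and both the minimal and the maximal vertices are labelled by the nonadjacent pieces $a,b$. Some vertex has another label, since $E$ is nontrivial and has no empty boundary. Every such vertex lies between the first and last $a$, and between the first and last $b$. Hence the sum of the edges labelled $a$ and the sum of the edges labelled $b$ are nonzero and have the same boundary. This contradicts acyclicity.

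(b) Statement (iii) implies (ii), by the definition of regularity and part (a). The converse follows from Lemmas 4.1.1 (ii), 4.2.1 and 4.2.3.

Moves and contractions preserve $h$, so weakly dismantlable heaps are always acyclic. An acyclic heap has no factor $ss$. If it fails P2, it therefore admits a contraction, and the result is again acyclic. Repeating this, we reach an acyclic heap with P2. So (ii) implies (i).

Finally, moves preserve P2, and a heap with P2 admits no contraction. A weakly dismantlable heap with P2 is therefore dismantlable, so (i) implies (ii). ∎

## 5. Applications and questions

### 5.1 Generalized Temperley–Lieb algebras

Let $TL(\Gamma)$ be the quotient of the algebra of heaps over $\mathbb Z[\delta]$ by the relations $ss=\delta s$ and $sts=s$ for $s\sim t$. Each heap $D$ equals $\delta^mG$ in $TL(\Gamma)$ for a unique $m\ge0$ and a unique heap $G$ with P2, and

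$$
h(D)=m+h(G) \tag{4}
$$

by [6, Theorem 3.2.3 (i)]. For regular graphs, $h(G)=0$. We can now evaluate this term over the remaining affine trees, which solves [6, Problem 1.2.6] for them.

**Corollary 5.1.1.** *Let $\Gamma$ be $\widetilde D_n$ or $\widetilde E_7$, and let $D=\delta^mG$ as above. If $G$ is dismantlable, then $h(D)=m$. Otherwise $G$ is a complete segment, and $h(D)-m$ is the cycle rank of $B(G)$.*

*In particular, $h(D)$ is independent of $k$. The strongly acyclic heaps are exactly the dismantlable heaps with P2 and the segments $G$ for which $B(G)$ is a forest.*

*Proof.* By Lemma 3.1.2 (i), rescaling the vertices of a segment $G$ by their signs turns $\partial_G$ into an oriented incidence matrix of $B(G)$. Now apply (4) and Theorems 3.3.1 and 1.3.1. ∎

The next result extends [6, Proposition 3.4.2 (ii)] and [6, Theorem 2.4.2 (ii)].

**Corollary 5.1.2.** *Suppose that $\Gamma$ satisfies condition* (iii) *of Theorem 1.3.1, and let $E$ have P2.*

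(i) *If $E(v)=\delta^mG$, where $G$ has P2, then $m+h(G)\le h(E)$. In particular, $m=0$ if $E$ is acyclic.*

(ii) *If $sE$ fails P2 and $h(sE)>h(E)$, then $s$ labels a minimal vertex of $E$.*

*Proof.* Part (i) follows from (4) and Theorem 1.3.1. In (ii), the new edge of $sE$ has at most one boundary vertex. If it has one, say $w$, then $sE$ contracts to $E(w)$. This gives $h(sE)=h(E(w))\le h(E)$, contrary to hypothesis. So the boundary is empty, and the first vertex of $E$ labelled $s$ is minimal. ∎

### 5.2 Concluding questions

The theorems of §1.3 are sharp, so none of their conclusions holds for arbitrary concurrency graphs. We have not given a combinatorial description of the acyclic heaps over an arbitrary graph. Such a description must depend on the field, as the polygons show.

**Problem 5.2.1.** *For which graphs is the set of acyclic heaps independent of $k$?*

**Problem 5.2.2.** *For which graphs is every strongly acyclic heap dismantlable?*

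## References

[1] R. Biagioli, L. Costantini and E. Sasso, *Star and weak star irreducible fully commutative elements in Coxeter groups of affine types $\widetilde B$ and $\widetilde D$*, arXiv:2508.08388.

[2] R. Biagioli, F. Jouhet and P. Nadeau, *Fully commutative elements in finite and affine Coxeter groups*, Monatsh. Math. **178** (2015), 1–37.

[3] C.K. Fan, *Structure of a Hecke algebra quotient*, J. Amer. Math. Soc. **10** (1997), 139–167.

[4] C.K. Fan and R.M. Green, *On the affine Temperley–Lieb algebras*, J. London Math. Soc. **60** (1999), 366–380.

[5] J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.

[6] R.M. Green, *Acyclic heaps of pieces, I*, J. Algebraic Combin. **19** (2004), 173–196. Numbering follows arXiv:math/0304483.

[7] R.M. Green, *Acyclic heaps of pieces, II*, Glasgow Math. J. **46** (2004). Numbering follows arXiv:math/0404061.

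[8] R.M. Green, *Full heaps and representations of affine Kac–Moody algebras*, arXiv:math/0605768.

[9] S. Olariu, *Paw-free graphs*, Inform. Process. Lett. **28** (1988), 53–54.

[10] B.G. Pohlmann, *Structural properties of acyclic heaps of pieces with Kazhdan–Lusztig theory*, Ph.D. thesis, University of Colorado at Boulder, 2008; arXiv:0810.0842.

[11] J.R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. **5** (1996), 353–385.

[12] J.R. Stembridge, *Minuscule elements of Weyl groups*, J. Algebra **235** (2001), 722–743.

[13] G.X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, in Combinatoire Énumérative (G. Labelle and P. Leroux, eds.), Springer, Berlin, 1986, 321–350.
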